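\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper, left=2cm, right=2cm, top=3cm, bottom=2cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]

\newcommand{\rr}{\mathbb{R}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dert}{\partial_t}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dxi}{\,\mathrm{d}\xi}
\newcommand{\tens}{\mathbb{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Loss of energy in planar compressible flows]{On the failure of the energy equality for the planar compressible Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isentropic compressible Navier--Stokes system with constant viscosities in a bounded two-dimensional domain with the no-slip boundary condition. For every adiabatic exponent $\gamma>1$, we construct a finite energy weak solution for which the energy inequality is strict. The data are regular and free of vacuum, and the body force is arbitrarily small in the natural space $L^1(0,T;L^{2\gamma/(\gamma-1)})$. The solution is classical up to a time at which a prescribed amount of kinetic energy concentrates at one point and is lost. Thus the energy equality for planar incompressible flows does not extend to compressible ones.

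The proof rests on a second result, which realizes two interpenetrating pressureless streams by a single barotropic fluid and estimates the force needed to do so.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the system
\begin{align}
\dert\varrho+\diver(\varrho u)&=0,\label{i1}\\
\dert(\varrho u)+\diver(\varrho u\otimes u)+\nabla p(\varrho)&=\diver\tens(\nabla u)+\varrho f\label{i2}
\end{align}
in $(0,T)\times\Omega$, where $\Omega\subset\rr^2$ is a smooth bounded domain containing the origin. The unknowns are the density $\varrho$ and the velocity $u$. Further, $p$ is the pressure, $\tens$ the viscous stress and $f$ a body force. We prescribe
\begin{equation}\label{ic}
u=0\quad\text{on }(0,T)\times\partial\Omega,\qquad \varrho(0)=\varrho_0,\quad(\varrho u)(0)=\varrho_0u_0\quad\text{in }\Omega.
\end{equation}
Classical solutions obey an energy equality, whereas the existence theory for large data provides only an inequality. For a homogeneous incompressible fluid in two dimensions, every weak solution in the energy class satisfies the equality. We ask whether the same is true for \eqref{i1}--\eqref{ic}, and we show that it is not.

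\subsection{Constitutive relations}
The fluid is Newtonian and isentropic, that is,
\begin{equation}\label{const}
\tens(\nabla u)=\mu\big(\nabla u+(\nabla u)^T-\diver u\,\mathbb{I}\big)+\mu_b\diver u\,\mathbb{I},\qquad p(\varrho)=p_0\varrho^\gamma,
\end{equation}
with constants $\mu>0$, $\mu_b\ge0$, $p_0>0$ and $\gamma>1$. The enthalpy and the total energy are
$$
h(\varrho):=\frac{p_0\gamma}{\gamma-1}\varrho^{\gamma-1},\qquad E(t):=\int_\Omega\Big(\frac12\varrho|u|^2+\frac{p(\varrho)}{\gamma-1}\Big)(t)\dx .
$$

\subsection{Notation}
Throughout the paper,
$$
q:=\frac{2\gamma}{\gamma-1}>2,\qquad\text{so that}\qquad \frac2q=1-\frac1\gamma,\quad \frac q2=1+\frac1{\gamma-1}.
$$
We write $\|\cdot\|_s$ for the norm of $L^s$ in space, $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\tor=\rr/\mathbb{Z}$. The polar angle of $x$ is $\theta$. We fix a smooth, even, nonnegative function $\omega$ with unit integral and support in $(-1,1)$, and set $\omega_\eta=\eta^{-1}\omega(\cdot/\eta)$. For $\eta\le1/8$ we also view $\omega_\eta$ as a function on $\tor$.

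We use the following averaging inequality. Let $O\subset\rr^2$ be open, $\Phi\in C^2(O;\tor)$ and $\nabla\Phi\ne0$. Let $F(x,\xi)$ be Lipschitz on $O\times\tor$ and independent of $\xi$ for $x$ outside a compact set $K\subset O$. Then for $N\in\mathbb{N}$
\begin{equation}\label{aver}
\Big|\int_K\Big(F(x,N\Phi(x))-\int_\tor F(x,\xi)\dxi\Big)\dx\Big|\le\frac{C|K|}{N}\,\|F\|_{W^{1,\infty}}\Big\|\frac{\nabla\Phi}{|\nabla\Phi|^2}\Big\|_{W^{1,\infty}}.
\end{equation}
Indeed, write $F-\int_\tor F\dxi=\partial_\xi F_1$ with $F_1=0$ for $x\notin K$. The integrand equals
$N^{-1}|\nabla\Phi|^{-2}\nabla\Phi\cdot\big(\nabla(F_1(x,N\Phi))-(\nabla_xF_1)(x,N\Phi)\big)$, and we integrate by parts.

\subsection{Assumptions on data}
The energy estimate for \eqref{i1}--\eqref{ic} holds under the assumptions
\begin{equation}\label{data}
0\le\varrho_0\in L^\gamma(\Omega),\qquad\varrho_0|u_0|^2\in L^1(\Omega),\qquad f\in L^1(0,T;L^q(\Omega)),
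\end{equation}
compare \cite{Lions,Germain}. The exponent $q$ comes from the H\"older inequality
\begin{equation}\label{work}
\int_\Omega\varrho|f||u|\dx\le\|\varrho\|_\gamma^{1/2}\,\|\sqrt\varrho\,u\|_2\,\|f\|_q .
\end{equation}
A pair $(\varrho,u)$ is a \emph{finite energy weak solution} if the following conditions hold.
\begin{itemize}
\item We have $0\le\varrho\in C_{w}([0,T];L^\gamma)$, $\varrho u\in C_{w}([0,T];L^{2\gamma/(\gamma+1)})$, $u\in L^2(0,T;W^{1,2}_0)$ and $\varrho|u|^2\in L^\infty(0,T;L^1)$, and the initial conditions are attained.
\item Equations \eqref{i1} and \eqref{i2} hold in the sense of distributions. After extension of $\varrho,u$ by zero to $\rr^2$, so does $\dert B(\varrho)+\diver(B(\varrho)u)+(\varrho B'(\varrho)-B(\varrho))\diver u=0$ for every $B\in C^1([0,\infty))$ with compactly supported derivative.
\item For a.e. $\tau\in(0,T)$,
\begin{equation}\label{ei}
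E(\tau)+\int_0^\tau\!\!\int_\Omega\tens(\nabla u):\nabla u\dx\dt\le E(0)+\int_0^\tau\!\!\int_\Omega\varrho f\cdot u\dx\dt .
\end{equation}
\end{itemize}
The only external result in our proofs is the existence theorem of Lions and Feireisl, see \cite[Chapter~7]{Feireisl}: \emph{if $\gamma>1$, $f=0$ and the initial data satisfy \eqref{data}, then a finite energy weak solution exists on any bounded time interval.}

\subsection{Main results}
Our first theorem shows that \eqref{ei} cannot be improved to an equality.

\begin{thm}[On the loss of energy]\label{thmA}
Assume \eqref{const}. Let $T$, $E_*$ and $\varepsilon$ be positive numbers and let $k\ge2$ be an integer. Then there exist a time $T_*\in(0,T)$, an exponent $r>1$, data $0<\varrho_0\in C^k(\overline\Omega)$ and $u_0\in C^k_c(\Omega;\rr^2)$, a force $f$ vanishing for $t>T_*$, and a finite energy weak solution $(\varrho,u)$ with the following properties.

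\emph{Smallness of the force and of its work:}
\begin{equation}\label{small}
\|f\|_{L^1(0,T;L^q)}+\|f\|_{L^r(0,T;L^{rq})}+\int_0^T\!\!\int_\Omega\varrho|f||u|\dx\dt\le\varepsilon .
\end{equation}

\emph{Regularity:} On $[0,T_*)\times\overline\Omega$, the solution is of class $C^k$ and $\inf\varrho>0$.

\emph{Concentration:} As $t\nearrow T_*$,
\begin{equation}\label{conc}
\varrho(t)\to\varrho(T_*)\ \text{in }L^\gamma(\Omega),\qquad(\varrho u)(t)\to0\ \text{in }L^{\frac{2\gamma}{\gamma+1}}(\Omega),\qquad\tfrac12(\varrho|u|^2)(t)\rightharpoonup^*E_*\delta_0\ \text{as measures}.
\end{equation}

\emph{Strict energy inequality:} For a.e. $\tau\in(T_*,T)$,
\begin{equation}\label{strict}
E_*+E(\tau)+\int_0^\tau\!\!\int_\Omega\tens(\nabla u):\nabla u\dx\dt\le E(0)+\int_0^\tau\!\!\int_\Omega\varrho f\cdot u\dx\dt .
\end{equation}
\end{thm}

Since $r>1$, the loss is not an endpoint effect of the class \eqref{data}. The force is, however, essential to our construction, and we do not claim that it is bounded. The theorem does not decide the case $f=0$.

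The following scaling explains why viscosity does not prevent the loss. A portion of fluid of size $\ell$, density $R$ and speed $U$ has kinetic energy $RU^2\ell^2$. If this energy equals one, the Reynolds number is $RU\ell=\sqrt R$. Viscosity therefore becomes negligible when the energy passes to higher and higher level sets of the density. We move the energy through a sequence of shrinking annuli of growing density and decreasing mass. Each transfer uses two finely interlaced streams, and the second theorem describes such flows.

Let $I$ be a compact interval and $D\subset\rr^2$ a bounded open set. A \emph{two-phase flow} on $I\times D$ is a quintuplet $(\rho,v,\varphi,w,\Phi)$ of the following kind. The density $\rho>0$, the mean velocity $v$ and the volume fraction $\varphi\in[0,1]$ are defined on $I\times D$, and
$$
\dert\rho+\diver(\rho v)=0 .
$$
The closure $K$ of $\{0<\varphi<1\}$ is a compact subset of $I\times D$. The relative velocity $w$ and the $\tor$-valued function $\Phi$ are defined on a neighbourhood of $K$ in $I\times D$, where
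\begin{equation}\label{phase}
\nabla\Phi\ne0,\qquad\dert\Phi+v\cdot\nabla\Phi=0,\qquad w\cdot\nabla\Phi=0 .
\end{equation}
We also require a number $L$ such that
\begin{equation}\label{L}
|\nabla\varphi|\le L\,(\varphi(1-\varphi))^{1-\frac1{2q}} .
\end{equation}
The flow has \emph{size at most $\Lambda$} if $|I|$, $\operatorname{diam}D$ and the $C^{k+5}$ norms of $\rho$, $1/\rho$, $v$, $\varphi$, $w$, $\nabla_{t,x}\Phi$ and $1/|\nabla\Phi|$ do not exceed $\Lambda$.

Near $K$, we define the velocities and accelerations of the two phases, the mean acceleration, and the rate of mass exchange by
\begin{gather*}
v_1:=v+(1-\varphi)w,\qquad v_0:=v-\varphi w,\qquad a_i:=\dert v_i+v_i\cdot\nabla v_i,\\
\bar a:=\varphi a_1+(1-\varphi)a_0,\qquad\sigma:=\rho^{-1}\big(\dert(\rho\varphi)+\diver(\rho\varphi v_1)\big).
\end{gather*}
Let $\Pi$ be the orthogonal projection onto the direction of $\nabla^\perp\Phi$. For $\eta\in(0,1/8]$, the \emph{profile} of the flow is
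$$
\cU(t,x,\xi):=v+(\chi-\varphi)w=\chi v_1+(1-\chi)v_0,\qquad\chi=\chi(\varphi,\xi):=\int_{-\varphi/2}^{\varphi/2}\omega_\eta(\xi-s)\ds,\qquad\xi\in\tor,
$$
and its \emph{cost} is
\begin{equation}\label{cost}
\cC:=\int_I\Big\|\,|\bar a|+(\varphi(1-\varphi))^{\frac1q}|\Pi(a_1-a_0)|+\frac{|\sigma||w|}{\eta}+\eta^{\frac1{2q}}|w|\big(|\nabla w|+|w||\nabla\log\rho|+L|w|\big)\Big\|_q\dt .
\end{equation}
Outside $K$, we put $\cU:=v$ and $\bar a:=\dert v+v\cdot\nabla v$, and we omit the last three terms in \eqref{cost}. Note that
\begin{equation}\label{chi}
\chi(0,\cdot)=0,\quad\chi(1,\cdot)=1,\quad0\le\partial_\varphi\chi\le\frac C\eta,\quad\int_\tor\chi\dxi=\varphi,\quad\int_\tor|\chi-\varphi|^q\dxi\le2\varphi(1-\varphi).
\end{equation}

\begin{thm}[On the realization of two-phase flows]\label{thmB}
There is a constant $C=C(k,\gamma,p_0)$ with the following property. Consider a two-phase flow of size at most $\Lambda\ge8$, numbers $\eta\in[\Lambda^{-1},1/8]$ and $\varpi\in[\Lambda^{-1},1]$, and an integer $N\ge\Lambda^C$. Then there is a solution $(\rho_N,u_N)$ of the continuity equation on $I\times D$ which equals $(\rho,v)$ outside $K$ and satisfies
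\begin{gather}
\rho/2\le\rho_N\le2\rho,\qquad|\rho_N-\rho|+|u_N-\cU(t,x,N\Phi)|\le\Lambda^{-1},\label{B1}\\
\int_I\big\|\dert u_N+u_N\cdot\nabla u_N+\varpi\nabla\big(h(\rho_N)-h(\rho)\big)\big\|_q\dt\le C(\cC+\Lambda^{-1}).\label{B2}
\end{gather}
Moreover, $\rho_N=\rho$ at both endpoints of $I$, and the $C^{k+2}$ norms of $\rho_N$, $1/\rho_N$ and $u_N$ are at most $N^C$.
\end{thm}

The normal component of $a_1$ enters \eqref{cost} with the weight $\varphi$, and not with the weight $\varphi^{1/q}$. A dilute family of fast jets can therefore be bent by a very small force.

\subsection{State of the art}
Global weak solutions with large data go back to Lions \cite{Lions}. The range $\gamma>d/2$ in dimension $d$ is due to Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} and Feireisl \cite{Feireisl}. To our knowledge, it has remained open whether all solutions in this class satisfy the energy equality, even for $d=2$. The known results are conditional. Yu \cite{Yu}, Nguyen, Nguyen and Tang \cite{NNT}, Chen, Liang, Wang and Xu \cite{CLWX}, and Akramov, D\k{e}biec, Skipper and Wiedemann \cite{ADSW} assume a bounded density together with further regularity. Ye, Wang and Yu \cite{YWY} replace the upper bound by integrability conditions. Recently, Wang and Ye \cite{WY} showed on the three-dimensional torus that positive upper and lower bounds on the density suffice. Theorem~\ref{thmA} shows that, for data as in \eqref{data}, some additional hypothesis is necessary already in the plane.

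Several singular constructions are related to ours. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} found unforced implosions in three dimensions, in which the energy of the collapsing core tends to zero. The compressible flows obtained by convex integration by Huang and Zhou \cite{HZ} for $d\ge3$ are distributional solutions without an energy inequality. For incompressible fluids in three dimensions, forces have been used to produce non-uniqueness \cite{ABC}, blow-up with the energy equality preserved \cite{GG}, anomalous dissipation in the inviscid limit \cite{BDL}, and an anomalous energy balance when the force lies below the energy class \cite{CL}. The limit of the energy density at a first singular time was studied by Leslie and Shvydkoy \cite{LS}.

We borrow several general ideas. Steering an ideal fluid by forces that are small in the energy norm is an idea of Shnirelman \cite{Sh}. Tao \cite{Tao} used a self-replicating transfer of energy that outruns viscosity in his averaged Navier--Stokes equation. The description of thin layers as interpenetrating phases appears in the work of Benney \cite{Benney} and Brenier \cite{Brenier}, and oscillations with a transported phase and small correctors are standard in convex integration \cite{DLS}. What we add is the estimate \eqref{B2} and the planar transfer mechanism of Section~\ref{sec:A}.

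\section{Proof of the loss of energy - Theorem~\ref{thmA}}\label{sec:A}

In this section we use Theorem~\ref{thmB}, whose independent proof is in Section~\ref{sec:B}. We construct a solution of \eqref{i1} on $[0,T_*)$ and define $f$ by \eqref{i2}. The construction has stages $n=1,2,\dots$, each made of three steps. First, an imploding annulus is stopped by light circular jets, which take over its kinetic energy. Second, the jets are turned towards the origin. Third, they fly out of the annulus and form the next imploding annulus.

\subsection{Scales and conventions}
Let $A$ and $\kappa_0$ be large and put $\varsigma:=\frac13\min\{\frac1q,\frac1{2\gamma(\gamma-1)}\}$. For $n\ge0$ we define
$$
\kappa_{n+1}:=\kappa_n^{1+\frac1A},\quad U_n:=\kappa_n^A,\quad P_n:=\kappa_n^\varsigma,\quad\ell_n:=\Big(\frac{P_n}{U_n}\Big)^{\frac q2},\quad R_n:=\frac1{(U_n\ell_n)^{2}},\quad\lambda_{n+1}:=\frac{\ell_{n}}{4\ell_{n+1}}.
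$$
Direct computation gives
\begin{equation}\label{scales}
\begin{gathered}
U_{n+1}=\kappa_nU_n,\qquad U_n\ell_n^{2/q}=P_n,\qquad R_n=P_n^{-2}\ell_n^{-2/\gamma},\qquad R_n^{\gamma-1}=P_n^{-2\gamma}U_n^2,\\
\mathrm{Re}_n:=R_nU_n\ell_n=(U_n\ell_n)^{-1}=\kappa_n^{\frac A{\gamma-1}-\frac{\varsigma q}2}.
\end{gathered}
\end{equation}
Since $4\lambda_n=\kappa_n^{\frac q2\frac{A-\varsigma}{A+1}}$, for large $A$ we have
\begin{equation}\label{lam}
\kappa_n^{1+\frac1{2(\gamma-1)}}\le4\lambda_n\le\kappa_n^{q/2}.
\end{equation}

In stage $n$ we measure length, velocity, time and density in the units $\ell_n$, $U_n$, $\ell_n/U_n$ and $R_n$. This scaling preserves kinetic energy. It multiplies the $L^q$ norm of a velocity and the $L^1_tL^q_x$ norm of an acceleration by $P_n$ when we return to the original variables. In the rescaled momentum equation, the pressure has the coefficient $\varpi=P_n^{-2\gamma}$ and the viscous stress has the coefficient $\mathrm{Re}_n^{-1}$. The stage acts in the rescaled region
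$$
D_n:=\{1/8<|x|<3\lambda_n\}.
$$

We write $\kappa=\kappa_n$ and $\delta:=\kappa^{-2q}$. We also use $\eta=\kappa^{-c_1}$, the integer $\nu=\lceil\kappa^{c_2}\rceil\ge\delta^{-1}$, and a fixed integer $M\ge\max\{k+6,2q,\frac1{\gamma-1}\}$. The parameters are chosen in the order
$$
c_1,\quad c_2,\quad M,\quad A,\quad\kappa_0 .
$$
The constants in $\lesssim$ are independent of $n$ and $\kappa_0$. The symbol $C_\gamma$ stands for exponents that depend only on $\gamma$, and not on $c_1$, $c_2$, $M$ or $A$. A quantity is \emph{negligible} if it is $\lesssim\kappa^{C_\gamma}\delta^{M/q}$. We take $M$ so large that each of the finitely many negligible quantities below is $\lesssim\kappa^{-2-q}$, even after multiplication by $\eta^{-1}$. A quantity is \emph{tame} if it is $\lesssim\kappa^C$ with an exponent $C$ independent of $n$, $\kappa_0$ \emph{and $A$}.

In the original time, stage $n$ occupies an interval $I_n=[t_n,t_{n+1}]$, where $t_1=0$. Its rescaled length is given explicitly by the three steps below and lies between $\lambda_n/2$ and $2\lambda_n$. Hence $T_*:=\lim t_n$ satisfies
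\begin{equation}\label{togo}
T_*-t_n\lesssim\ell_{n-1}/U_n\le\kappa^{q/2}\ell_n^{1+2/q}.
\end{equation}
For large $\kappa_0$, we have $T_*<T$ and $\{|x|\le\ell_0\}\subset\Omega$.

\subsection{Background density}
The annuli move through a background that is much lighter than they are, but heavy enough for viscosity to be unimportant in it. Define $\beta>0$ by $P_n^2\ell_n^\beta=\delta^{2M}$. This number does not depend on $n$ and tends to zero as $A\to\infty$. We set
$$
\alpha:=\frac2\gamma-\beta,\qquad\beta_1:=\frac{\gamma-1}2\beta,\qquad\ell_*(t):=(T_*-t)^{1/(1+2/q-\beta_1)},
$$
and take $A$ so large that $\beta+\beta_1\le1/\gamma$. Choose a smooth positive radial function $b_1$ that equals $|y|^{-\alpha}$ for $|y|\ge1$ and has the same integral as $|y|^{-\alpha}$ over the unit disc. In the original variables, put
$$
b:=\ell_*^{-\alpha}b_1(x/\ell_*),\qquad u_b:=\ell_*'\,Y(x/\ell_*),\qquad Y(y):=\Big(1-\frac{2-\alpha}{|y|^2b_1(y)}\int_0^{|y|}b_1(s)s\ds\Big)y .
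$$
The field $Y$ is smooth and vanishes for $|y|\ge1$. Differentiating the mass of a disc in time shows that $(b,u_b)$ solves \eqref{i1}.

Let $f_b:=\dert u_b+u_b\cdot\nabla u_b-b^{-1}\diver\tens(\nabla u_b)$. By scaling, after multiplication by $T_*-t$, the four quantities
$$
\|\dert u_b+u_b\cdot\nabla u_b\|_q,\qquad\|b^{-1}\nabla^2u_b\|_q,\qquad\|\nabla h(b)\|_q,\qquad\|\nabla u_b\|_2^2
$$
are bounded by multiples of $\ell_*^{\beta_1}$, $\ell_*^{1/\gamma-\beta}$, $\ell_*^{\beta_1}$ and $\ell_*^{1/\gamma+\beta_1}$, respectively. Similarly, $\int_\Omega b|u_b|^2\dx\lesssim\ell_*^{\beta+2\beta_1}$.

We have $\ell_n^{\beta_1}\le\delta^{M(\gamma-1)}\le\kappa^{-2q}$. Hence \eqref{togo} gives $\ell_*(t_n)\le\ell_n/8$ for large $\kappa_0$, and
\begin{equation}\label{bg}
\int_{I_n}\big(\|f_b\|_q+\|\nabla h(b)\|_q+\|\nabla u_b\|_2^2\big)\dt\lesssim\ell_*(t_n)^{\beta_1}\le\kappa^{-1}.
\end{equation}
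In particular, during stage $n$ the background is at rest in $D_n$. By \eqref{scales}, its rescaled density there is
\begin{equation}\label{b}
b=\delta^{2M}|x|^{-\alpha}.
\end{equation}
We work in the rescaled variables until Subsection~\ref{ss:force}.

\subsection{The annulus}
Let $\cA:=\{1<|y|<2\}$ and $d(y):=\operatorname{dist}(y,\rr^2\setminus\cA)$. Define
$$
g(y):=c_*\big((|y|-1)(2-|y|)\big)_+^M,\qquad\text{with $c_*$ such that}\quad\frac12\int g|y|^2\,\mathrm{d}y=E_* .
$$
Then $g\in C^{k+5}$, the function $g^{1/M}$ is Lipschitz, and in $\cA$ we have $g\gtrsim d^M$ and $|\nabla g|\lesssim g/d$. Choose radial cut-off functions $\zeta_1,\zeta_2$ with values in $[0,1]$ such that
$$
\zeta_1=1\text{ if }d\le\delta,\qquad\zeta_1=0\text{ if }d\ge2\delta,\qquad\zeta_2=0\text{ if }d\le3\delta,\qquad\zeta_2=1\text{ if }d\ge4\delta,
$$
and such that $\zeta_i^{1/M}$ is smooth with $j$-th derivatives $\lesssim\delta^{-j}$.

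Stage $n$ starts from the density, and approximately the velocity,
\begin{equation}\label{in}
b+\lambda_n^{-2}g(x/\lambda_n),\qquad u_{\rm in}:=-(x/\lambda_n)\mathbf 1_\cA(x/\lambda_n).
\end{equation}
It ends with the density, and approximately the velocity,
\begin{equation}\label{out}
b+(1-\kappa^{-2})g(x)+16\kappa^{-2}g(4x),\qquad u_{\rm out}:=-4\kappa x\,\mathbf 1_\cA(4x).
\end{equation}
We have $\ell_n/\ell_{n+1}=4\lambda_{n+1}$, $U_{n+1}/U_n=\kappa$ and $R_n/R_{n+1}=\kappa^2/(16\lambda_{n+1}^2)$. Therefore, in the units of stage $n+1$, the state \eqref{out} coincides on $D_{n+1}$ with \eqref{in}. The term $(1-\kappa^{-2})g$ lies outside $D_{n+1}$ and stays at rest until $T_*$.

In every step, the density is a sum $\rho=\rho^{(0)}+\rho^{(1)}\ge b$ of two nonnegative terms for which $S:=|\nabla(\rho^{(0)})^{1/M}|+|\nabla(\rho^{(1)})^{1/M}|\lesssim1$. For the fraction $\psi=\rho^{(1)}/\rho$, differentiation yields
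\begin{equation}\label{elem}
|\nabla\log\rho|\le M\rho^{-\frac1M}S,\qquad|\nabla\psi|\le M\rho^{-\frac1M}S\,(\psi(1-\psi))^{1-\frac1M},\qquad|\nabla h(\rho)|\lesssim\rho^{\gamma-1-\frac1M}S .
\end{equation}
By \eqref{b} and \eqref{lam}, we have $\rho^{-1/M}\lesssim\kappa^{C_\gamma}$ in $D_n$. It is important that this exponent does not depend on $M$.

\subsection{Compression}\label{ss:comp}
For $t\in[-\sqrt{\lambda_n^2-1},0]$ put
$$
\lambda:=\sqrt{1+t^2},\qquad y:=\frac x\lambda,\qquad V:=\lambda'y,\qquad\rho:=\lambda^{-2}g(y)+b,\qquad\psi:=\frac b\rho,\qquad v:=(1-\psi)V .
$$
Then $(\rho,v)$ solves the continuity equation, and $\dert V+V\cdot\nabla V=\lambda^{-4}x$. We set
$$
\varphi:=\psi\zeta_1(y)+\kappa^{-2}\zeta_2(y).
$$
The set $K$ is contained in $\{y\in\overline\cA\}$ and has two separated parts. Near the part where $d(y)\le2\delta$, we take
$$
w:=-V,\qquad\Phi:=\theta/(2\pi).
$$
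This allows the edge of the annulus to pass through the resting background. Near the part where $d(y)\ge3\delta$, we take
$$
w:=\kappa\lambda^{-2}x^\perp,\qquad\Phi:=-\frac1{2\pi}\log r_0(t,|x|).
$$
Here $r_0\in[|y|,|x|]$ is defined by $\mathcal M(0,r_0)=\mathcal M(t,|x|)$, where
$$
\mathcal M(t,s):=\frac{\delta^{2M}s^{2-\alpha}}{2-\alpha}+\int_0^{s/\lambda}g(s')s'\ds' .
$$
Since $\partial_s\mathcal M=s\rho$ and $\mathcal M(t,|x|)$ is transported by $v$, the conditions \eqref{phase} hold and the size of the flow is tame.

For $d(y)\ge\delta$ we have $\psi\lesssim\lambda^2\delta^M$ and $|\nabla_{t,x}\psi|\lesssim\psi/\delta$. Thus $\psi^{1/q}$, $\psi$ and $\nabla_{t,x}\psi$ are negligible there. In the same region, $\varphi\le1/2$ and $|\nabla\varphi^{1/M}|\lesssim\delta^{-1}$. For $d(y)\le\delta$ we have $\varphi=\psi$, and \eqref{elem} applies. Hence \eqref{L} holds with $L\lesssim\kappa^{C_\gamma}$, and the last term in \eqref{cost} contributes $\lesssim\eta^{1/(2q)}\kappa^{C_\gamma}$.

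The other terms vanish for $y\notin\overline\cA$. For $y\in\cA$ we distinguish three regions.
\begin{itemize}
\item If $d(y)\le\delta$, then $v_1=0$ and $v_0=V$. Therefore $\sigma=0$, $a_1=0$ and $a_0=\lambda^{-4}x$.
\item If $\delta\le d(y)\le3\delta$, then $\varphi^{1/q}$, $\sigma$ and $\bar a-\lambda^{-4}x$ are negligible.
\item If $d(y)\ge3\delta$, then replacing $v$ by $V$ causes only negligible errors. After this replacement, $\sigma=0$ and $v_i=V+o_i\lambda^{-2}x^\perp$, where $o_1=\kappa(1-\varphi)$ and $o_0=-\kappa\varphi$ depend only on $|y|$. Both phases conserve $|y|$ and angular momentum, so
$$
a_i=(1-o_i^2)\lambda^{-4}x,\qquad\Pi(a_1-a_0)=0,\qquad\bar a=\big(1-\zeta_2(1-\varphi)\big)\lambda^{-4}x .
$$
In particular, $\bar a=\kappa^{-2}\lambda^{-4}x$ if $d(y)\ge4\delta$.
\end{itemize}
The set $\{0<d(y)\le4\delta\}$ has area $\lesssim\delta\lambda^2$. Since $\delta^{1/q}=\kappa^{-2}$ and $\int\lambda^{-3+2/q}\dt\lesssim1$, we obtain
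\begin{equation}\label{cost1}
\cC\lesssim\kappa^{-2}+\eta^{\frac1{2q}}\kappa^{C_\gamma}.
\end{equation}

\subsection{Turning of the jets}\label{ss:turn}
At this point the fluid is almost at rest, apart from circular jets with velocity close to $\kappa x^\perp$. We change their velocity to $-\kappa x$. To do so, we open gaps in the jets, move the resulting pieces around a bend, and close the gaps again. Throughout this step, $\rho:=g+b$ and $v:=0$.

Let $z:=(-\log|x|,\theta)$. For $W\in\rr^2$ put $W^\sharp:=-W_1x+W_2x^\perp$. The map $W\mapsto W^\sharp$ preserves angles, and $W^\sharp\cdot\nabla z_i=W_i$. We use the fast variables
$$
X:=\nu(z_1+z_2)\in\rr/2\pi\mathbb{Z},\qquad\tau:=\nu\kappa t+\text{const}.
$$
In each of the three substeps we specify $Q(\tau,X)\ge0$, $W(\tau,X)$ and $\Phi$, and set
$$
\varphi:=\kappa^{-2}\zeta_2(x)Q,\qquad w:=\frac{\kappa W^\sharp}{1-\varphi},\qquad\text{so that}\quad v_1=\kappa W^\sharp,\quad v_0=-\varphi w .
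$$
With $J:=\kappa^{1-1/q}$ and $\dot W:=\partial_\tau W+(W_1+W_2)\partial_XW$, these functions will satisfy
\begin{equation}\label{cell}
\begin{gathered}
\partial_\tau Q+\partial_X\big(Q(W_1+W_2)\big)=0,\qquad Q^{1/q}|\dot W\cdot W|\lesssim J^{-2},\\
Q+|\nabla_{\tau,X}Q^{1/M}|+|W|+|W|^{-1}+|\nabla_{\tau,X}W|\lesssim1 .
\end{gathered}
\end{equation}
Fix a $2\pi$-periodic function $Q_1\ge0$ with mean value one and support in $[0,1]+2\pi\mathbb{Z}$, such that $Q_1^{1/M}$ is smooth. Let $F$ be a periodic primitive of $Q_1-1$, and put $\tau_1:=qJ\log\kappa$.

\emph{Opening.} For $\tau\in[-\tau_1,0]$, let $s:=X-\tau$ and $\vartheta:=e^{-(\tau+\tau_1)/J}\in[\kappa^{-q},1]$. We take $\Phi=\Phi_{\rm in}:=z_1/(2\pi)$ and
\begin{equation}\label{bunch}
Q:=\vartheta+(1-\vartheta)Q_1(s),\qquad W:=(1+c)e_2,\qquad c(\tau,s):=\vartheta'(\tau)F(s)/Q .
\end{equation}
Then $\partial_X(Q(1+c))=(1-\vartheta)Q_1'+\vartheta'(Q_1-1)$, which is the negative of $\partial_\tau Q$ at fixed $X$. Since $\vartheta\le Q$ and $|\partial_sQ|\lesssim Q^{1-1/M}$, in the variables $(\tau,s)$ we have
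$$
|c|\lesssim J^{-1},\qquad|\partial_\tau c|\lesssim J^{-2},\qquad|\partial_sc|\lesssim J^{-1}Q^{-1/M}\le1 .
$$
The last inequality follows from $Q^{-1/M}\le\kappa^{q/M}\le\kappa^{1/2}\le J$. Finally, $|\dot W|=|\partial_\tau c+c\,\partial_sc|\lesssim J^{-2}Q^{-1/M}$. This proves \eqref{cell}.

\emph{Bending.} Fix a smooth unit speed curve $\Gamma:\rr\to\rr^2$ with $\Gamma_1',\Gamma_2'\ge0$, such that $\Gamma(s)=(0,s)$ for $s\le1$ and $\Gamma'(s)=e_1$ for $s\ge2$. Then $H:=\Gamma_1+\Gamma_2$ satisfies $1\le H'\le\sqrt2$. Where $X$ has a representative in $(-1,5)$, we use this representative and define, for $\tau\in[0,2]$,
$$
s:=H^{-1}(X),\qquad Q:=\frac{Q_1(s-\tau)}{H'(s)},\qquad W:=\Gamma'(s),\qquad\Phi:=\frac1{2\pi}\Big(z_1-\frac{\Gamma_1(s)}\nu\Big).
$$
The support of $Q$ lies in $0\le X\le H(3)<4$, and we extend $Q$ by zero. Since $W_1+W_2=H'(s)$, we have $W^\sharp\cdot\nabla s=\nu$, and hence $W^\sharp\cdot\nabla\Phi=0$. Also $(\partial_{z_1}-\partial_{z_2})\Phi=1/(2\pi)$, so $|\nabla\Phi|\gtrsim1$. Further, $\partial_X(QH')=Q_1'(s-\tau)/H'=-\partial_\tau Q$, and $\dot W=\Gamma''(s)$ is orthogonal to $W$. Thus \eqref{phase} and \eqref{cell} hold.

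At $\tau=0$ we have $Q=Q_1(X)$, and on its support $W=e_2$ and $\Phi=\Phi_{\rm in}$. At $\tau=2$ we have $Q=Q_1(X-H(2))$. On its support, $W=e_1$ and $\Gamma_1(s)=X-\Gamma_2(2)$, which gives
\begin{equation}\label{reconnect}
\Phi-\Phi_{\rm out}\in\frac1\nu\mathbb{Z},\qquad\text{where}\quad\Phi_{\rm out}:=\frac1{2\pi}\Big(\frac{\Gamma_2(2)}\nu-\theta\Big).
\end{equation}

\emph{Closing.} For $\tau\in[0,\tau_1]$, we use \eqref{bunch} with $e_1$ in place of $e_2$ and with
$$
s:=X-H(2)-\tau,\qquad\vartheta:=e^{(\tau-\tau_1)/J},\qquad\Phi:=\Phi_{\rm out}.
$$
The proof of \eqref{cell} is unchanged.

We now estimate the cost of the three substeps. By the first relation in \eqref{cell}, the terms of $\sigma$ that carry a factor $\nu$ cancel, and so $|\sigma|\lesssim\kappa^{C_\gamma}$. The other relations, together with $\nu\ge\delta^{-1}$, give
$$
a_1=\nu\kappa^2\dot W^\sharp+O(\kappa^2),\qquad|a_0|+|\bar a|\lesssim\nu,\qquad\varphi^{1/q}|\Pi a_1|\lesssim\nu\kappa^{2-2/q}J^{-2}+\kappa^2=\nu+\kappa^2 .
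$$
Moreover, $|w|\lesssim\kappa$, $|\nabla w|\lesssim\kappa\nu$ and $L\lesssim\nu$. The total duration is $(2\tau_1+2)/(\nu\kappa)\lesssim\nu^{-1}\kappa^{-1/q}\log\kappa$. Therefore
\begin{equation}\label{cost2}
\cC\lesssim\kappa^{-1/q}\log\kappa+\frac{\kappa^{C_\gamma}}{\eta\nu}+\eta^{\frac1{2q}}\kappa^{C_\gamma}.
\end{equation}

\subsection{Free flight}\label{ss:flight}
We reset the time. For $t\in[0,3/(4\kappa)]$, put $\lambda:=1-\kappa t$, $y:=x/\lambda$ and
\begin{gather*}
\rho^{(1)}:=\kappa^{-2}\lambda^{-2}g(y),\qquad\rho^{(0)}:=(1-\kappa^{-2})g(x)+b,\qquad\rho:=\rho^{(0)}+\rho^{(1)},\\
\varphi:=\rho^{(1)}/\rho,\qquad w:=-\kappa y,\qquad v:=\varphi w,\qquad\Phi:=\Phi_{\rm out}.
\end{gather*}
This is a two-phase flow with $v_1=w$, $v_0=0$, $a_1=a_0=0$ and $\sigma=0$. By \eqref{elem}, its cost is $\lesssim\eta^{1/(2q)}\kappa^{C_\gamma}$. Its density starts from $g+b$ and ends as in \eqref{out}.

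For $\lambda\le1/2$, the moving annulus has left $\cA$, and $1-\varphi$ is negligible where $d(y)\ge\delta$. Since $\cU=\chi w$, it follows from \eqref{chi} that
\begin{equation}\label{exit}
\Big\|\sup_\xi|\cU+\kappa y\mathbf 1_\cA(y)|\Big\|_q\lesssim\kappa\delta^{1/q}=\kappa^{-1}\qquad\text{for }\lambda\in[1/4,1/2].
\end{equation}

\subsection{Matching of the steps}
We fix $c_1$ and then $c_2$ so large that all terms $\eta^{1/(2q)}\kappa^{C_\gamma}$ and $\kappa^{C_\gamma}/(\eta\nu)$ above are at most $\kappa^{-1}$. Then we fix $M$.

The five two-phase flows of a stage depend on $A$ only through $\alpha\in[1/\gamma,2/\gamma]$ and $\lambda_n\le\kappa^{q/2}$, so their sizes are tame. We apply Theorem~\ref{thmB} to each of them with $\varpi=P_n^{-2\gamma}$, with a common tame $\Lambda$, and with a common tame $N$ \emph{divisible by $\nu$}. We choose $\Lambda$ and $N$ so large that the errors coming from \eqref{aver}, \eqref{B1} and the term $\Lambda^{-1}$ in \eqref{B2} contribute $\lesssim\kappa^{-2}$ to the norms below. The resulting density is continuous in time, but the velocity jumps at the junctions. We first estimate these jumps and then remove them.

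Consider the four junctions inside a stage. By \eqref{reconnect} and the choice of $N$, both adjacent profiles are evaluated at the same point $\xi$, namely $N\Phi_{\rm in}$ or $N\Phi_{\rm out}$. At the end of the compression we have $V=0$, so the term $\psi\zeta_1$ does not affect the profile, and we drop it from $\varphi$. We compare both profiles with $\chi(\bar\varphi,\xi)\kappa e^\sharp$, where $\bar\varphi:=\kappa^{-2}\zeta_2\bar Q$ and, successively,
$$
(\bar Q,e)=(1,e_2),\quad(Q_1(X),e_2),\quad(Q_1(X-H(2)),e_1),\quad(1,e_1).
$$
On either side of each junction, we have $\varphi\lesssim\kappa^{-2}$, $|v_0|\lesssim\kappa^{-1}$ and $\|\varphi-\bar\varphi\|_1\lesssim\kappa^{-2-q}$. Also, $|v_1-\kappa e^\sharp|\lesssim\kappa/J$ wherever $\varphi>0$. By \eqref{chi},
$$
\|\cU-\chi(\bar\varphi,\cdot)\kappa e^\sharp\|_{L^q(\cA\times\tor)}\lesssim\kappa\|\varphi-\bar\varphi\|_1^{1/q}+\kappa^{-2/q}\frac\kappa J+\kappa^{-1}\lesssim\kappa^{-1/q}.
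$$
Hence, by \eqref{aver}, each of these four jumps has $L^q$ norm $\lesssim\kappa^{-1/q}$.

Next, consider the junction between two stages. At the end of a stage, the velocity differs from $u_{\rm out}$ by $\lesssim\kappa^{-1}$ in $L^q$, due to \eqref{exit}. At the beginning of a stage, $\cU-u_{\rm in}$ vanishes for $y\notin\cA$ and is bounded for $d(y)\le3\delta$. For $d(y)\ge3\delta$, it equals $(\chi-\varphi)w+O(\lambda_n^{-2})$ up to a negligible term. By \eqref{aver}, \eqref{chi} and \eqref{lam}, the $L^q$ distance of the velocity from $u_{\rm in}$ is therefore
\begin{equation}\label{entry}
\lesssim\kappa^{-2}+(\delta\lambda_n^2)^{\frac1q}+\lambda_n^{-2+\frac2q}+\kappa^{-\frac2q}\frac\kappa{\lambda_n}\lambda_n^{\frac2q}\lesssim\kappa^{-1}+\Big(\frac\kappa{\lambda_n}\Big)^{\frac1\gamma}\lesssim\kappa^{-2\varsigma}.
\end{equation}
The fields $u_{\rm out}$ of stage $n$ and $u_{\rm in}$ of stage $n+1$ coincide in the original variables. Consequently, in those variables, every jump inside or at the end of stage $n$ has $L^q$ norm $\lesssim\kappa_n^{-\varsigma}$.

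To remove a jump, place it at $t=0$ and work in the units of stage $n$. The quantities of stage $n+1$ are also tame in these units, because $\kappa_{n+1}\le\kappa_n^2$. Let $m$ be the momentum, let $m^\pm$ be its limits at $0\pm$, and put $Z:=\int_0^tm\ds$. Then the density equals $\rho(0)-\diver Z$. Take $\zeta\in C_c^\infty(-3,3)$ with $\zeta=1$ on $[-2,2]$. For small $\epsilon>0$, with convolution in time, set
$$
\tilde Z:=Z+\zeta(t/\epsilon)(\omega_\epsilon*Z-Z),\qquad\tilde\rho:=\rho(0)-\diver\tilde Z,\qquad\tilde u:=\dert\tilde Z/\tilde\rho .
$$
We do this only for the momentum of the annuli, and leave the core $|x|\le\ell_*$ of the background unchanged. The new pair is of class $C^k$, solves the continuity equation, and agrees with the old pair for $|t|\ge3\epsilon$.

Write $Z=tm^-+t_+(m^+-m^-)+Z_2$, where $Z_2$ is $C^{1,1}$ in time. Since $\omega$ is even, for $|t|\le3\epsilon$ we obtain
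$$
\tilde Z=tm^-+(\omega_\epsilon*t_+)(m^+-m^-)+Z_3,\qquad|\dert^j\nabla^iZ_3|\le\Lambda_1\epsilon^{2-j}\quad(j\le2,\ i\le3),
$$
with a tame $\Lambda_1$ independent of $\epsilon$. It follows, with tame bounds independent of small $\epsilon$, that
$$
\tilde\rho=\rho(0)+O(\epsilon),\qquad|\nabla\tilde\rho|+|\tilde u|+|\nabla\tilde u|+|\nabla^2\tilde u|=O(1),\qquad\dert\tilde u=\omega_\epsilon(t)\frac{m^+-m^-}{\tilde\rho}+O(1).
$$
We take $1/\epsilon$ tame and sufficiently large. Then the windows $|t|\le3\epsilon$ are much shorter than the adjacent steps, and $\rho/2\le\tilde\rho\le2\rho$ in them. Each window adds to the left-hand side of \eqref{B2} at most $\kappa^{-2}$ plus twice the $L^q$ norm of the jump.

\subsection{Estimate of the force}\label{ss:force}
We return to the original variables. In stage $n$, we use the flow just constructed in $\ell_nD_n$. Outside this set, we take
$$
\varrho:=b+\sum_{j=1}^{n-1}(1-\kappa_j^{-2})R_j\,g(x/\ell_j),\qquad u:=u_b .
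$$
This defines a $C^k$ solution of \eqref{i1} on $[0,T_*)\times\overline\Omega$ with compactly supported velocity. Its value at $t=0$ is our $(\varrho_0,u_0)$. Let $\bar\varrho$ be defined in the same way from the densities $\rho$ of the two-phase flows. Then $b/2\le\bar\varrho/2\le\varrho\le2\bar\varrho$, and in particular $\inf\varrho>0$. Equation \eqref{i2} holds with
$$
f:=\dert u+u\cdot\nabla u+\nabla h(\varrho)-\varrho^{-1}\diver\tens(\nabla u)=f_b+\nabla h(\bar\varrho)+f_1+f_2,
$$
where, in stage $n$,
$$
f_1:=\big(\dert u+u\cdot\nabla u+\nabla(h(\varrho)-h(\bar\varrho))\big)\mathbf 1_{\ell_nD_n},\qquad f_2:=-\varrho^{-1}\diver\tens(\nabla u)\,\mathbf 1_{\ell_nD_n}.
$$

By \eqref{B2}, the estimates of the costs and the estimates of the jumps,
$$
\|f_1\|_{L^1(I_n;L^q)}\lesssim P_n\kappa_n^{-1/q}\log\kappa_n+\kappa_{n-1}^{-\varsigma}\lesssim\kappa_n^{-\varsigma/2}.
$$
The index $n-1$ appears because $I_n$ contains half of the window around $t_n$.

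By \eqref{scales}, both $\|f_2\|_{L^1(I_n;L^q)}$ and $\int_{I_n}\int_{\ell_nD_n}|\nabla u|^2\dx\dt$ are bounded by $\mathrm{Re}_n^{-1}$ times a tame quantity. Tame exponents do not depend on $A$, whereas the exponent of $\mathrm{Re}_n$ tends to infinity with $A$. We now fix $A$ so large that both quantities are $\lesssim\kappa_n^{-1}$.

It remains to estimate $\nabla h(\bar\varrho)$. Outside the annuli, $\bar\varrho=b$ and \eqref{bg} applies. During the compression, in rescaled variables, we have $\rho\lesssim\lambda^{-2}$ and $S\lesssim\lambda^{-1-2/M}$ on $\lambda\cA$. By \eqref{elem},
$$
\|\nabla h(\rho)\|_{L^q(\lambda\cA)}\lesssim\lambda^{-1-2(\gamma-1)+2/q}.
$$
The time integral of this function is $\lesssim1$, because $2(\gamma-1)>2/q$. In the other two steps, $|\nabla h(\rho)|\lesssim1$ on the annuli, whose area is $\lesssim1$, and the duration is $\lesssim1$. Thus the annuli of stage $n$ contribute $\lesssim P_n^{1-2\gamma}\le\kappa_n^{-\varsigma}$. By \eqref{scales} and \eqref{togo}, the resting annuli of the earlier stages contribute
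$$
\lesssim|I_n|\sum_{j<n}P_j^{1-2\gamma}\frac{U_j}{\ell_j}\lesssim\frac{\ell_{n-1}}{U_n}\,\frac{U_{n-1}}{\ell_{n-1}}=\kappa_{n-1}^{-1}\le\kappa_n^{-1/2}.
$$
Altogether,
\begin{equation}\label{final}
\|f\|_{L^1(I_n;L^q)}\lesssim\kappa_n^{-\varsigma/2},\qquad\int_{I_n}\|\nabla u\|_2^2\dt\lesssim\kappa_n^{-1}.
\end{equation}

All scales used on $I_n$, including $\ell_*(t)$, lie between fixed powers of $\kappa_n$. Hence $\|f\|_{L^\infty(I_n\times\Omega)}\lesssim\kappa_n^{C}$ with $C$ independent of $n$ and $\kappa_0$. Interpolation gives
$$
\|f\|_{L^r(I_n;L^{rq})}^r\le\|f\|_{L^\infty(I_n\times\Omega)}^{r-1}\|f\|_{L^1(I_n;L^q)}\lesssim\kappa_n^{-\varsigma/4}
$$
for $r>1$ close to one. We sum over $n$ and conclude that $u\in L^2(0,T_*;W^{1,2}_0)$, and that both norms of $f$ in \eqref{small} tend to zero as $\kappa_0\to\infty$.

\subsection{Limit passage \texorpdfstring{$t\to T_*$}{to the singular time}}
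Define
$$
\varrho_*:=|x|^{-\alpha}+\sum_{j\ge1}(1-\kappa_j^{-2})R_j\,g(x/\ell_j).
$$
Since $\alpha\gamma<2$ and $R_j^\gamma\ell_j^2=P_j^{-2\gamma}$, we have $\|\varrho_*\|_\gamma\lesssim1$. For $t\in I_n$ and $|x|\ge\ell_{n-1}$, we have $\varrho=\varrho_*$ and $u=0$. Using $\varrho\le2\bar\varrho$ and $b\lesssim|x|^{-\alpha}$, we also get
\begin{equation}\label{core}
\sup_{t\in I_n}\int_{\{|x|<\ell_{n-1}\}}\varrho^\gamma\dx\lesssim\ell_{n-1}^{2-\alpha\gamma}+P_n^{-2\gamma}\to0 .
\end{equation}
Thus $\|\varrho(t)\|_\gamma\lesssim1$, and $\varrho(t)\to\varrho_*$ in $L^\gamma$.

On $[0,T_*)$ the solution is classical and satisfies the energy equality. By \eqref{in}, \eqref{entry} and the H\"older inequality, $E(0)\lesssim1$. Then \eqref{work} and \eqref{final} give $E(t)\lesssim1$ for $t<T_*$. Using \eqref{work} once more, we obtain \eqref{small} for large $\kappa_0$. From \eqref{core} and the H\"older inequality, $\varrho u\to0$ in $L^{2\gamma/(\gamma+1)}$.

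The dissipation and the work are integrable up to $T_*$, so $E(t)$ has a limit as $t\nearrow T_*$. The internal energy converges, and hence so does the kinetic energy. To identify its limit, we evaluate it in stage $n$ at the moment of the free flight when $\lambda=1/3$. By \eqref{B1}, \eqref{exit}, \eqref{b} and the estimate of $\int_\Omega b|u_b|^2\dx$, it equals
$$
\frac12\int\kappa^{-2}\lambda^{-2}g(y)\,\kappa^2|y|^2\dx+o(1)=E_*+o(1)\qquad\text{as }n\to\infty .
$$
The support of $u(t)$ shrinks to the origin. This proves \eqref{conc} with $\varrho(T_*):=\varrho_*$, and it shows that
\begin{equation}\label{atT}
E_*+\int_\Omega\frac{p(\varrho_*)}{\gamma-1}\dx+\int_0^{T_*}\!\!\int_\Omega\tens(\nabla u):\nabla u\dx\dt=E(0)+\int_0^{T_*}\!\!\int_\Omega\varrho f\cdot u\dx\dt .
\end{equation}

On $(T_*,T)$ we set $f=0$ and take a finite energy weak solution with initial density $\varrho_*$ and zero initial momentum. It exists by the theorem of Lions and Feireisl. All terms in the weak formulations are integrable on $(0,T_*)\times\Omega$. Moreover, $\varrho$, $B(\varrho)$ and $\varrho u$ converge in $L^1$ to $\varrho_*$, $B(\varrho_*)$ and $0$ as $t\nearrow T_*$. Hence the two pieces form a weak solution on $(0,T)$. Adding the energy inequality of the second piece to \eqref{atT}, we obtain \eqref{strict}, and in particular \eqref{ei}. Theorem~\ref{thmA} is proved.

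\section{Proof of the realization of two-phase flows - Theorem~\ref{thmB}}\label{sec:B}

For a function $F(t,x,\xi)$ we write $[F](t,x):=F(t,x,N\Phi(t,x))$. Derivatives in $t$ and $x$ inside the brackets are taken at fixed $\xi$. In this section, $O(N^{-1})$ denotes a function bounded by $\Lambda^{C}/N$ with $C=C(k,\gamma,p_0)$.

We first define the approximation. Put
$$
\Psi(\varphi,\xi):=\int_0^\xi\big(\chi(\varphi,s)-\varphi\big)\ds .
$$
This function is periodic and odd in $\xi$, so its primitive is periodic too. Both vanish for $\varphi\in\{0,1\}$. By \eqref{phase}, $\rho w=\Theta\nabla^\perp\Phi$ for a scalar function $\Theta$. Let $\iota:I\to[0,1]$ be a smooth function that vanishes at the endpoints of $I$ and equals one outside a set of measure at most $\Lambda^{-C_1}$. We choose it with derivatives bounded by powers of $\Lambda^{C_1}$; the constant $C_1$ is fixed at the end. We set
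$$
G:=-\frac{\iota(t)\,(\mathbb{I}-\Pi)(a_1-a_0)}{\varpi h'(\rho)|\nabla\Phi|^2}\int_0^\xi\Psi(\varphi,s)\ds,
$$
and
$$
\rho_N:=\rho+N^{-2}\diver[G],\qquad m_N:=\rho v+N^{-1}\nabla^\perp[\Theta\Psi]-N^{-2}\dert[G],\qquad u_N:=m_N/\rho_N .
$$
The functions $\Theta\Psi$ and $G$ vanish outside $K$, and we extend them by zero. By construction, $\dert\rho_N+\diver m_N=0$, and $\rho_N=\rho$ at the endpoints of $I$. The chain rule gives
\begin{equation}\label{expand}
\begin{aligned}
\rho_N&=\big[\rho+N^{-1}\partial_\xi G\cdot\nabla\Phi+N^{-2}\diver G\big],\\
m_N&=\big[\rho\,\cU+N^{-1}\big(\nabla^\perp(\Theta\Psi)-\dert\Phi\,\partial_\xi G\big)-N^{-2}\dert G\big].
\end{aligned}
\end{equation}
For $N\ge\Lambda^C$, this implies \eqref{B1} and the bounds in $C^{k+2}$. It also shows that $u_N=[\cU_N]$, where $\cU_N-\cU$ and its first derivatives in $(t,x,\xi)$ are $O(N^{-1})$.

Next, we compute the acceleration. In the expression $\rho_N\dert\Phi+m_N\cdot\nabla\Phi$, the terms of order one vanish by \eqref{phase}, and the two terms containing $\partial_\xi G$ cancel. Since $\nabla^\perp(\Theta\Psi)\cdot\nabla\Phi=-\diver(\rho w\Psi)$, we obtain
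$$
N(\dert\Phi+u_N\cdot\nabla\Phi)=[\Xi]+O(N^{-1}),\qquad\Xi:=-\rho^{-1}\diver(\rho w\Psi).
$$
Therefore
$$
\dert u_N+u_N\cdot\nabla u_N=[\cD\cU]+O(N^{-1}),\qquad\cD:=\dert+\cU\cdot\nabla+\Xi\,\partial_\xi .
$$
We have $\cD v_1=a_1-(1-\chi)w\cdot\nabla v_1$ and $\cD v_0=a_0+\chi w\cdot\nabla v_0$. Hence
$$
\cD\cU=\bar a+(\chi-\varphi)(a_1-a_0)-\chi(1-\chi)\,w\cdot\nabla w+w\,\cD\chi .
$$
By \eqref{expand} and the definition of $G$, the pressure term is
$$
\varpi\nabla\big(h(\rho_N)-h(\rho)\big)=\big[\varpi h'(\rho)(\partial_\xi^2G\cdot\nabla\Phi)\nabla\Phi\big]+O(N^{-1})=-\big[\iota\,(\chi-\varphi)(\mathbb{I}-\Pi)(a_1-a_0)\big]+O(N^{-1}).
$$
Consequently, the field inside the norm in \eqref{B2} equals $[\mathcal R]+O(N^{-1})$, where $\mathcal R=\bar a$ outside $K$, while on $K$
\begin{equation}\label{R}
\mathcal R=\bar a+(\chi-\varphi)\Pi(a_1-a_0)+(1-\iota)(\chi-\varphi)(\mathbb{I}-\Pi)(a_1-a_0)-\chi(1-\chi)\,w\cdot\nabla w+w\,\cD\chi .
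\end{equation}

The last two terms are supported in the transition layers $|\xi\mp\varphi/2|\le\eta$, whose measure in $\tor$ is at most $4\eta$. The derivatives of $\chi$ are of order $\eta^{-1}$ there, so we need a cancellation in $\cD\chi$. Put
$$
d_1:=\rho^{-1}\diver(\rho w),\qquad d_2:=w\cdot\nabla\varphi .
$$
Then $\Xi=-\Psi d_1-\partial_\varphi\Psi\,d_2$. The continuity equation gives
$$
\sigma=\dert\varphi+v\cdot\nabla\varphi+\varphi(1-\varphi)d_1+(1-2\varphi)d_2,
$$
and thus $\cD\varphi=\sigma-\varphi(1-\varphi)d_1+(\chi+\varphi-1)d_2$. With $\omega_\pm:=\omega_\eta(\xi\mp\varphi/2)$, we have $\partial_\varphi\chi=(\omega_++\omega_-)/2$ and $\partial_\xi\chi=\omega_--\omega_+$. Since $\cD\varphi$ is even and $\Xi$ is odd in $\xi$, it follows that $\cD\chi=\omega_+\mathcal E(\xi)+\omega_-\mathcal E(-\xi)$, where
\begin{equation}\label{E}
\mathcal E:=\frac12\cD\varphi-\Xi=\frac\sigma2+\Big(\Psi-\frac{\varphi(1-\varphi)}2\Big)d_1+\Big(\partial_\varphi\Psi+\frac{\chi+\varphi-1}2\Big)d_2 .
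\end{equation}

It suffices to bound $\mathcal E$ for $|\xi-\varphi/2|\le\eta$. We have $\Psi=\omega_\eta*\Psi_0$, where
$$
\Psi_0=(1-\varphi)\xi\quad\text{for }|\xi|\le\frac\varphi2,\qquad\Psi_0=\varphi\Big(\frac12-\xi\Big)\quad\text{for }\frac\varphi2\le\xi\le1-\frac\varphi2 .
$$
The function $\Psi_0$ is $1$-Lipschitz in $\xi$ and equals $\varphi(1-\varphi)/2$ at $\xi=\varphi/2$. Hence the coefficient of $d_1$ in \eqref{E} is at most $2\eta$ in modulus. For the coefficient of $d_2$, we distinguish two cases.
\begin{itemize}
\item Let $2\eta<\varphi<1-2\eta$. On $(-\varphi/2,1-\varphi/2)$ we have $\partial_\varphi\Psi_0=-\xi+\frac12\mathbf 1_{\{\xi>\varphi/2\}}$, and the convolution involves only this interval. Thus $\partial_\varphi\Psi=-\xi+(1-\chi)/2$. The coefficient equals $\varphi/2-\xi$, which is at most $\eta$ in modulus. Also, $|d_2|\le L|w|$.
\item Let $\min\{\varphi,1-\varphi\}\le2\eta$. Then the coefficient is bounded by an absolute constant, and \eqref{L} gives $|d_2|\le L|w|(2\eta)^{1-1/(2q)}$.
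\end{itemize}
In both cases,
$$
|\cD\chi|\le C\big(\eta^{-1}|\sigma|+|d_1|+\eta^{-\frac1{2q}}L|w|\big).
$$
Taking into account the measure of the layers, we arrive at
$$
\big\|\chi(1-\chi)\,w\cdot\nabla w\big\|_{L^q(\tor)}+\big\|w\,\cD\chi\big\|_{L^q(\tor)}\le C\frac{|\sigma||w|}\eta+C\eta^{\frac1{2q}}|w|\big(|\nabla w|+|w||\nabla\log\rho|+L|w|\big).
$$

The second term in \eqref{R} is estimated by \eqref{chi}. The third term is bounded by a power of $\Lambda$ independent of $C_1$, and it vanishes outside a set of times of measure at most $\Lambda^{-C_1}$. For sufficiently large $C_1$, we conclude that
$$
\int_I\|\mathcal R(t)\|_{L^q(D\times\tor)}\dt\le C\,\cC+\Lambda^{-1}.
$$
Finally, $|\mathcal R(t)|^q$ is independent of $\xi$ outside $K$, and its Lipschitz norm is bounded by a fixed power of $\Lambda$. Applying \eqref{aver} at each time and using $N\ge\Lambda^C$, we obtain \eqref{B2}. Theorem~\ref{thmB} is proved.

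\end{document}
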